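\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mac}{$MAC$}
\newcommand{\mpac}{$M'AC$}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bcase}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{Subgroups of Minimally Almost Convex Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F10}
\keywords{Minimal almost convexity, Higman embedding, word problem, linear space}

\begin{abstract}
We prove a Higman embedding theorem for minimal almost convexity: every finitely generated group whose word problem is solvable in deterministic linear space is an undistorted subgroup of a group satisfying \mpac, and hence \mac. This covers all finitely generated linear groups, Grigorchuk's group, and all groups with quadratic Dehn function. In the other direction, finitely generated subgroups of \mac\ groups have word problem in quadratic space. As a consequence we obtain an \mpac\ group whose word problem is PSPACE-complete.
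\end{abstract}

\maketitle

\section{Introduction}

Fix a finite generating set of a group, and write $S(r)$ and $B(r)$ for the sphere and ball of radius $r$ in the Cayley graph. Two vertices of $S(r)$ at distance at most $2$ can always be joined inside $B(r)$ by a path of length $2r$. The group is \emph{minimally almost convex}, or \mac, if length $2r-1$ suffices for all large $r$. It is \mpac\ if $2r-2$ suffices, and \emph{almost convex} in the sense of Cannon \cite{Ca} if a constant suffices.

Even the weakest of these conditions gives a finite presentation and a solution to the word problem \cite{Ka,Ri}, and many familiar Cayley graphs fail it. Elder and Hermiller \cite{EH} proved that $BS(1,2)$ is \mpac, while $BS(1,q)$ for $q\ge7$ and Stallings' group are not \mac\ for natural generating sets. Belk and Bux \cite{BB} proved the same for Thompson's group $F$. These results leave open how large the class of \mac\ groups is. What can a \mac\ group contain, and how hard can its word problem be?

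For filling invariants, such questions are answered by refinements of Higman's embedding theorem. Birget, Olshanskii, Rips and Sapir \cite{BORS} identified the subgroups of groups with polynomial Dehn function. Olshanskii \cite{Ol2}, in the work closest to ours, embedded each group with word problem in space $f$ in a finitely presented group with space function equivalent to $f$. Those invariants tolerate multiplicative errors in length. Minimal almost convexity depends on exact distances, and by \cite{EH} it is not a quasi-isometry invariant. We know of no earlier embedding theorem of this kind for an almost convexity condition.

Our main result, Theorem \ref{main}, is that \emph{every finitely generated group with word problem in deterministic linear space is an undistorted subgroup of an \mpac\ group.} Some bound on space is necessary, since the word problem of a \mac\ group is solvable in quadratic space. We do not close the gap between these two bounds, and our construction does not address Cannon's stronger condition.

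A failure of \mac\ is caused by long isometrically embedded cycles. Adding shortcuts across such cycles creates new geodesics, and with them new cycles. We instead attach to a cycle of length $n$ a cone of radius between $n/4$ and $n/3$. The cone is too deep to shorten any path, but shallow enough to provide the path that \mac\ requires. Section 2 sets out this criterion.

In Sections 3--5 we show that finitely many generators suffice to attach such cones to a family of cycles defined by equations. In Section 6 we apply this once, to a graph built from $BS(1,2)$, to show that equations can define every linear space language. In Section 7 we apply it again, to the cycles of the given group.

The cones are built from a version of the $S$-machines and hubs of \cite{SBR,BORS}, with a length function similar to that of \cite{OS}. Encoding group elements by long small cancellation words follows Olshanskii \cite{Ol1}, and HNN extensions along totally geodesic subgroups were used to study almost convexity by Elder \cite{El}.

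\section{Background on cycles and equations}

We allow generators to have positive rational weights. For a word or path $u$, let $l(u)$ be its number of letters and $|u|$ its total weight. For a group element, $|g|$ is the distance from $1$. A subgraph is \emph{convex} if it contains all geodesics between its vertices. A subgroup generated by some of the generators is convex if its Cayley graph is. A \emph{pinch} in an HNN extension is a subword $sgs^{-1}$ that Britton's Lemma allows us to reduce. We often use the following fact.
\begin{equation}\label{arcs}
\parbox{0.85\textwidth}{\emph{Of two arcs with disjoint interiors in an isometric cycle, at least one is a geodesic.}}
\end{equation}

Let $\gamma$ be an isometric cycle of length $n$, let $o$ be any point of $\gamma$, and let $x$ be its antipode. A \emph{detour} is a closed path of length less than $n$ that passes through $x$ once, along $\gamma$, and otherwise stays at distance less than $n/2$ from $o$. We say that $\gamma$ \emph{has detours} if one exists for every $o$. A group with a finite weighted generating set is \emph{good} if all sufficiently long isometric cycles have detours.

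\begin{lem}[Good groups]\label{good}
If $G$ is good, then $G*F$ is \mpac\ for some finitely generated free group $F$ and some unweighted finite generating set.
\end{lem}

\begin{proof}
Scale the weights to be multiples of $4$, and write each generator of weight $k$ as a product of $k$ new letters. These letters generate a group $G*F$. Its Cayley graph is bipartite and is a tree-like union of copies of that of $G$, so it is good.

Let $a,b\in S(r)$ be distinct, with a common neighbor $x$. We may assume that $x\in S(r+1)$. Geodesics from $1$ to $x$ through $a$ and $b$ form a closed path of length $2r+2$. If this path is isometric and $r$ is large, take a detour for $o=1$. If it is not isometric, there is a shortcut between its two halves. Replacing the arc through $1$ by this shortcut gives a closed path with the same properties as a detour. Deleting $x$ leaves a path from $a$ to $b$ in $B(r)$, of even length less than $2r$.
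\end{proof}

\begin{lem}[Centers]\label{center}
An isometric cycle of length $n$ that lies in a ball of radius less than $n/3$ has detours.
\end{lem}

\begin{proof}
Let $z$ be the center of the ball, and let $a,b$ be the points of the cycle at distance $n/3$ from $o$. Close up the arc from $a$ through $x$ to $b$ by geodesics to $z$. The result has length less than $n$. Each of the two geodesics lies on a triangle through $o$ of perimeter less than $n$.
\end{proof}

\begin{lem}[Combination]\label{comb}\
\begin{enumerate}
\item Free groups, free products of good groups, and $BS(1,2)=\langle a,t\mid tat^{-1}=a^2\rangle$ are good.
\item Let $Z_1,\dots,Z_k$ be convex subgroups of a good group $Y$, and let $A=\langle Y,\theta_1,\dots,\theta_k\mid[\theta_i,Z_i]=1\rangle$. For each $i$, add to the generators of $Y$ one or more elements $\theta_iz$ with $z\in Z_i$ and $|z|\le C$, all with the same weight $\omega_i>100C$. Then $A$ is good, and its geodesics contain no pinch.
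\end{enumerate}
In particular, the direct product of a good group and a free group is good.
\end{lem}

\begin{proof}
Hoda \cite{Ho} proved that isometric cycles in the standard Cayley graph of $BS(1,2)$ have bounded length. The rest of (1) is immediate.

In (2), reducing a pinch shortens a path. A closed path with at least four stable letters has two disjoint pinches, so by \eqref{arcs} it is not isometric. An isometric cycle with no stable letters lies in a coset of $Y$.

This leaves cycles $\gamma=e\beta e'\beta'$ with two stable letters, of weight $\omega$ say. Both pinches are longer than $n/2$, so $\beta$ and $\beta'$ are geodesics. By convexity they lie in two parallel cosets of some $Z_i$. Project $\gamma$ to the coset nearer to $o$. The projection has length at most $n-2\omega+2C$ and passes within $\omega/2$ of $o$, so it stays at distance less than $n/2$ from $o$. Choose vertices of $\gamma$ on both sides of $x$, at bounded distance at least $2\omega$ from it. Joining them through the projection gives a detour of bounded length.
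\end{proof}

An \emph{equation} over a group $Q$ is an equality between two products. Each factor is a constant in $Q$, or the image of an unknown under a fixed homomorphism to $Q$. The unknowns range over finitely generated free groups.

A set $D$ of nonempty positive words over a finite alphabet $\Delta$ is \emph{basic} if there is a finite system of equations over a good group, in unknowns $d\in F(\Delta)$ and $v_1,\dots,v_k$, with two properties. First, $D$ is the set of values of $d$ in solutions. Second, each $d\in D$ occurs in a solution with $\sum l(v_i)=O(l(d))$. A finite union of basic sets is \emph{definable}. Equations over different good groups may be combined by passing to the free product.

\begin{lem}[Positive words]\label{positive}
There is an equation over a good group, in $u\in F(\Delta)$ and further unknowns, that is solvable exactly when $u$ is positive or empty. In that case it has a solution of length $O(l(u)+1)$.
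\end{lem}

\begin{proof}
We use a bireversible automaton of the kind studied in \cite{BDR,SS}. Regard $\Delta\sqcup\{\#\}$ as a subset of a finite field $\mathbb F$ of odd order. Take horizontal generators $h_x$ and vertical generators $v_s$ for $x,s\in\mathbb F$, with relations
\[v_sh_x=h_{x+s}v_{x+2s}.\]
Any two adjacent sides determine such a square. The Cayley graph is therefore a product of two trees, and the group is good.

Consider the equation $g\,h_0^n=h(u\#)\,g'$, where $g,g'$ are vertical words and $n\in\Z$. Pushing a vertical letter through a horizontal word preserves the signs of its letters. In any solution all letters of $u\#$ thus have the same sign, so they are positive.

Identify positive horizontal words of length $n$ with $\mathbb F[z]/(z^n)$. Then $v_s$ acts by $X\mapsto RX+s/(1-2z)$, where $R=(1-z)/(1-2z)$. The powers $1,R,\dots,R^{n-1}$ form a basis. Hence vertical words of length $n$ take $h_0^n$ to every positive word of length $n$.
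\end{proof}

\section{Attaching cones to definable cycles}

Let $T$ be a good group, and take a finite set of new letters, called \emph{separators}. A \emph{sheet graph} $\Gamma$ consists of copies of the Cayley graph of $T$, its \emph{sheets}, joined by edges labeled by separators. A vertex has at most one incoming and one outgoing edge with each label.

A \emph{passage} is a path $kgk'$ that does not backtrack, where $k,k'$ are separators or their inverses and $g\in T$. Its length is $|g|$, and it is a \emph{turn} if $k'=k^{-1}$. A path is \emph{reduced} if each pair of consecutive separators bounds a passage; for closed paths this is meant cyclically. Given $c_0>0$ and an integer $N$, consider these conditions.
\begin{itemize}
\item[(S1)] Every passage has $g\ne1$.
\item[(S2)] Of any two consecutive passages, one is not a turn and is determined by its label up to a label-preserving automorphism of $\Gamma$.
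\item[(S3)] Every reduced closed path with a separator has $N$ consecutive passages that are not turns, each at least $c_0$ times as long as its longest passage.
\end{itemize}

A \emph{pattern} consists of the following data:
\begin{itemize}
\item a cyclically reduced word $\prod_rk_r$ in the separators, whose cyclic indices $r$ we call \emph{positions};
\item positive integers $m_r$, the \emph{shares}, with sum $m$;
\item a definable set $D$ over an alphabet $\Delta$;
\item homomorphisms $\psi_r:F(\Delta\sqcup\{\$\})\to T$ with $|\psi_r(\$)|\le1$ and $|\psi_r(x)|\le m_r$ for $x\in\Delta$.
\end{itemize}
For each $d\in D$ we require that $\prod_r\psi_r(\$d)^{-1}k_r$ label a reduced closed path in $\Gamma$. Such a path is a \emph{cell}, and the point where its $r$th factor begins is its $r$th \emph{corner}. We use finitely many patterns, subject to three conditions.
\begin{itemize}
\item[(P1)] A cell visits no sheet twice. A reduced path between sheets of a cell, with at most $N/2$ separators, crosses only separator edges of that cell.
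\item[(P2)] If two corners divide a cell into arcs of total shares $m'$ and $m''$, their distance in $\Gamma$ is at least $(\min(m',m'')-m/1000)\,l(d)$.
\item[(P3)] Every isometric cycle of $\Gamma$ that has a separator and has sufficiently large length $n$ lies within $n/200$ of a cell with $m\,l(d)\le1.005n$.
\end{itemize}

\begin{thm}[Coning]\label{coning}
Fix $T$, $c_0$, a bound on the shares, a weight at most $1/1000$ for the separators, and a finite list of definable sets. Let $N$ be sufficiently large. Suppose that $\Gamma$ satisfies \textup{(S1)--(S3)} and has finitely many patterns, using these sets, that satisfy \textup{(P1)--(P3)}. Then there is a good group whose Cayley graph contains every component of $\Gamma$ as a convex labeled subgraph.
\end{thm}

We construct the group now and prove the theorem in Section 5. Different patterns use disjoint sets of positions and of auxiliary letters. We suppress the pattern from the notation.

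\bcase{A single equation.}
By splitting patterns we may assume that $D$ is basic. Let $\Sigma$ be the disjoint union of $\{\$\}$, $\Delta$ and the alphabets of the $v_i$. Extend $\psi_r$ trivially over the new letters. Call $w=\$dv_1\cdots v_k$ \emph{accepted} if $(d,v_1,\dots,v_k)$ is a solution. The accepted words are exactly the nontrivial solutions of one equation
\begin{equation}\label{oracle}
\alpha_2(w)\cdots\alpha_q(w)=\alpha_2'(w)\cdots\alpha_q'(w),
\end{equation}
where the $\alpha_j,\alpha'_j$ are homomorphisms from $F(\Sigma)$ to a good group $Q$.

To see this, let $\sigma(w)$ be the exponent sum of $\$$. The equation $t^{\sigma(w)}wt^{-\sigma(w)}=twt^{-1}$ in $F(\Sigma)*\langle t\rangle$ has the required form, and it says that $w=1$ or $\sigma(w)=1$. So each constant $g$ can be replaced by $g^{\sigma(w)}$, and each unknown by a projection of $w$. Add the equation saying that $w$ is the ordered product of its projections. Finally, put the equations in different free factors and multiply them together. We may use the same $Q$ and the same $q\ge3$ for all patterns.

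Set $p=2q$. Put $\alpha_{q+1}=\alpha'_{q+1}=1$, and $\alpha_{q+j}=\alpha_j$, $\alpha'_{q+j}=\alpha_j'$ for $2\le j\le q$.

\bcase{Weights.}
For a small rational $\epsilon>0$, define $\mu(\$)=2$, $\mu(x)=1+\epsilon$ on $\Delta$, and $\mu(x)=\epsilon$ on the rest of $\Sigma$. Let $\mu_0$ be the indicator function of $\Delta$. We evaluate such functions on a reduced word by summing over its letters, ignoring signs. Choose $\epsilon$ so that every $d\in D$ occurs in an accepted word with
\begin{equation}\label{short}
\mu(w)\le1.002\,l(d)+2.
\end{equation}
Let $\eta=\epsilon/(1000q)$ and $\nu_j(x)=\mu(x)-\max(q-j,0)\eta$.

Introduce letters $b_r^j(x)$ of weight $m_{r-j}\nu_j(x)$, for $x\in\Sigma$ and $1\le j\le p$. Write $V_r^j$ for the set of those with given $r$ and $j$, $V^j$ for those with given $j$, and $V$ for all of them. Introduce also letters $y(x)$ of weight $\eta/10$. Rescale $Q$ so that every $\alpha_j(x)$ and $\alpha_j'(x)$ has length at most $\eta/10$. The group
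\[Y=F(y)\times\bigl(T*(Q\times F(V))\bigr)\]
is good by Lemma \ref{comb}.

\bcase{The machine.}
Obtain $A$ from $Y$ by adding stable letters $\theta_{r,j}(x)$ that centralize the convex subgroups
\[
Z_{r,1}=\langle T,V^1_r,y\rangle,\quad Z_{r,2}=\langle V_r^1,V_r^2,Q,y\rangle,\quad Z_{r,q+1}=\langle V_r^q,V_r^{q+1}\rangle,
\]
and $Z_{r,j}=\langle V_r^{j-1},V_r^j,Q\rangle$ for all other $j$. We call $j$ the \emph{phase}. In place of $\theta=\theta_{r,j}(x)$ we use two generators, its \emph{lanes}:
\[
\begin{array}{c|l|l}
&\lambda_{r,j}(x)&\rho_{r,j}(x)\\ \hline
j=1&\theta\,b_r^1(x)&\theta\,\psi_r(x)\,y(x)\\
j=2&\theta\,b_r^2(x)\,\alpha_2'(x)\,y(x)&\theta\,b_r^1(x)\,\alpha_2(x)\\
j\ge3&\theta\,b_r^j(x)\,\alpha_j'(x)&\theta\,b_r^{j-1}(x)\,\alpha_j(x)
\end{array}
\]
Lanes have a large constant weight $\Theta$, except in the \emph{toll phase} $q+1$, where they have weight
\[\omega(x)=m\bigl(0.305\,\mu(x)-0.3\,\mu_0(x)\bigr).\]
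The group $A$ is good by Lemma \ref{comb}.

Obtain $B$ from $A$ by adding the separators and the relations
\[\rho_{r,j}(x)\,k_r=k_r\,\lambda_{r+1,j}(x).\]
Patterns are cyclically reduced, so the lanes on one side of a separator involve distinct letters $\theta$. Killing $Y$ shows that they freely generate an isometrically embedded subgroup of $A$. Thus $B$ is a multiple HNN extension of $A$, and no pinch in $B$ is a geodesic.

Let $G$ be the quotient of $B$ by the labels of all closed paths in $\Gamma$.

For accepted $w$, put
\[U(w)=\prod_r\psi_r(w)^{-1}k_r,\qquad R(w)=\prod_rb_r^p(w)^{-1}k_r.\]
The word $\lambda_{r,1}(w)\cdots\lambda_{r,p}(w)$ conjugates $U(w)$ to $R(w)$, when both are read from their $r$th corners. Hence the group
\[L=\langle V^p,\ \text{separators}\mid R(w)\text{ for all accepted }w\rangle\]
maps to $G$.

\bcase{The second machine.}
Repeat the construction with the same words $\prod k_r$, shares, accepted words and function $\mu$, but with the following changes. The group $T$ is free on letters $\tau_r$ of weight $1$. We set $\psi_r(\$)=\tau_r$ and let $\psi_r$ kill all other letters. The sheet graph has one cycle of sheets for each pattern, labeled $\prod\tau_r^{-1}k_r$. Finally, $\mu_0=0$. Call the resulting group $G^\circ$.

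Both machines satisfy (S1)--(S3), (P1), and the following form of (P2): the distance between two corners of $U(w)$ is at least
\begin{equation}\label{ptwo}
\min(m',m'')\,\mu_0(w)-m\mu(w)/1000.
\end{equation}
Section 4 and Proposition \ref{cycles} use only these conditions, so they apply to both machines. The group in Theorem \ref{coning} will be $G*_LG^\circ$.

\section{Geodesics in the machine groups}

From now on $c$ and $C$ denote small and large positive constants, which may change from line to line. They depend only on the data fixed at the start of Theorem \ref{coning}. We choose an integer $J$ large in terms of these constants, then $\Theta$ large in terms of $J$, and then $N$ large in terms of $\Theta$. Note that $m\ge N$.

Translating a separator edge in the Cayley graph of $B$ along its lanes gives a tree of parallel edges, its \emph{mirror}. These edges are indexed by reduced words in the lanes, called \emph{histories}. Each letter of a history is a $\lambda$ on one side of the mirror and a $\rho$ on the other. We write histories using their $\theta$-letters, with positions suppressed. For example, the conjugator above is
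\[H_w=\theta_1(w)\cdots\theta_p(w).\]

Consider a passage $kgk'$, now allowing $g\in Y$. It \emph{carries} a history $h$ if its two mirrors have lanes with the $\theta$-letters of $h$, and the element $g[h]$ joining the corresponding edges lies in $Y$. By Britton's Lemma, this happens exactly when at each step the current element lies in the subgroup centralized by the next letter. In a turn the two lanes for each letter are the same. Otherwise one is a $\lambda$ and one is a $\rho$, and reading from the $\lambda$-side gives $g[h]=\lambda(h)^{-1}g\rho(h)$.

\begin{lem}[Computations]\label{comp}
Suppose that a passage with $g\ne1$ carries $h\ne1$.
\begin{enumerate}
\item If $g\in T$ and the passage is a turn, then $h$ lies in phase $1$.
\item If $g\in T$ and the passage is not a turn, then $h=\theta_1(w)\cdots\theta_{j-1}(w)\theta_j(u)$ at a single position, and $g[h]\notin T$. If $j>1$, the passage has the label of a passage of $U(w)^{\pm1}$. If $j>q$, then $w$ is accepted. If $g[h]\in F(V^p)$, then $h=H_w$.
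\item If $g\in F(V^p)$, a turn carries only letters of phase $p$. For other passages, $h=\theta_p(w)^{-1}\cdots\theta_{j+1}(w)^{-1}\theta_j(u)$ as long as it stays in phases greater than $q$. If $h$ reaches the toll phase, then $w$ is accepted and the passage belongs to $R(w)^{\pm1}$.
\end{enumerate}
\end{lem}

\begin{proof}
In a turn, $g[h]$ is conjugate to $g$, which gives (1).

In (2), a nonempty block $\theta_j(u)$ writes $b_r^j(u)^{-1}$, and this does not cancel. The next block must therefore have phase $j+1$ and position $r$. It can begin only when the letters of $T$ (if $j=1$) or of $V^{j-1}$ (if $j>1$) have disappeared. This forces $g=\psi_r(u)^{-1}$ in the first case and $u=w$ in the second. The $y$-letters cancel at the end of phase $2$. Entering the toll phase requires the $Q$-coordinate to be trivial, which is \eqref{oracle}.

Part (3) is the same argument with the phases in reverse order.
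\end{proof}

Give a letter $\theta_j(x)^{\pm1}$ on the mirror of $k_r$ the \emph{charge} $m_{r-j+1}\nu_{j-1}(x)$. For a history $h$ and a side of its mirror, let $\Phi(h)$ be the sum of the charges, counted positively for letters that are $\lambda$'s on that side and negatively for the others. The two sides give opposite values, so these terms cancel when summed along a path. For a passage of $\Gamma$ carrying $h$, define
\[E(h)=|g[h]|-\Phi_1(h)-\Phi_2(h),\]
with one term for each of its mirrors. Call $h$ \emph{steady} if it is a prefix of some $H_w$ and ends in a phase greater than $q$.

\begin{lem}[Widths]\label{width}
Let a passage of $\Gamma$ carry $h\ne1$, and let $h^-$ be $h$ with its last letter removed. If $h$ is not steady, then $E(h)\ge E(h^-)$, and $E(h)\ge E(h^-)+c$ unless the passage is a turn. If $h$ is steady, then $E(h)\ge E(\theta_1(w)\cdots\theta_q(w))$.
\end{lem}

\begin{proof}
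A $\lambda$ writes a $b$-letter that does not cancel. Its weight is at least the charge, and exceeds it by at least $\eta$ in phases $j\le q$. A $\rho$ removes at most its charge from the $T$- and $b$-letters. If $j>q$ and $h$ is not steady, it adds its charge instead. The $Q$- and $y$-coordinates change by at most $3\eta/10$ in total, and they do not change in a turn.

Along a steady history, after phase $q$, the changes in the $b$-letters equal the signed charges. The $Q$- and $y$-coordinates are trivial at the end of phase $q$.
\end{proof}

A path $\pi$ \emph{follows} a path $\ell$ if, in the Cayley graph of $B$, it crosses the same mirrors in the same order. Its \emph{offsets} $h_0,\dots,h_k$ are the histories at which it crosses them. Suppose that the pieces $\pi_i$ between crossings are geodesics in $A$, and let $\bar h_i$ be the longest common prefix of $h_{i-1}$ and $h_i$ that the $i$th passage $g_i$ of $\ell$ carries.

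The lanes in $\pi_i$ first shorten $h_{i-1}$ to $\bar h_i$ and then lengthen it to $h_i$. In this way each vertex of $\pi$ has a history, its \emph{level}. Let $s_i$ be the number of lanes in $\pi_i$, and let $e_i$ be the weight of its other letters. Killing the $\theta$-letters gives
\begin{equation}\label{piece}
e_i\ge|g_i[\bar h_i]|-Cs_i.
\end{equation}
Suppose that $\ell$ lies in $\Gamma$ and that $h^\circ$ is a prefix of every $\bar h_i$. Replacing $\Phi(\bar h_i)$ by its value at an adjacent offset costs at most $Cs_i$. The terms $\Phi$ then cancel, and we obtain
\begin{equation}\label{sum}
\sum e_i\ge\sum|g_i[h^\circ]|+\sum\bigl(E_i(\bar h_i)-E_i(h^\circ)\bigr)-C\Bigl(\sum s_i+l(h_0)-l(h^\circ)\Bigr).
\end{equation}
For a closed path the term $l(h_0)-l(h^\circ)$ can be omitted.

A \emph{peak} is a subpath consisting of a lane that lengthens the level, a path without lanes, and a lane that shortens the level. A peak with at most $J$ separators is not a geodesic: lowering it by one letter saves at least $2\Theta$ and costs at most $CJ$.

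\begin{lem}[Shells]\label{shell}
A path that follows all but at most $2J$ consecutive passages of a reduced closed path in $\Gamma$ is not a geodesic in $G$.
\end{lem}

\begin{proof}
Suppose that it is. Let $h_*$ be the longest common prefix of the $\bar h_i$, and let $a$ be the length of the longest passage of the closed path. By (S3), our path follows $N/3$ consecutive passages that are not turns and have length at least $c_0a$. We claim that any $20p$ consecutive ones contribute at least $c(a+l(h_*))$ to $\sum e_i$.

Such a stretch contains no peak. After reversing it if necessary, we find six consecutive offsets, each a prefix of the next, that are all carried and all end in the same phase $j$. Here the empty history counts as phase $1$. Let $u$ and $u'$ be the last blocks of two successive offsets among these. The piece between them has $l(u')-l(u)$ lanes.

If $j=1$, project onto $F(V_r^1)\times F(y)$. The image of the piece has $l(u)+l(u')$ letters, and each lane supplies one of them. Hence $e_i\ge c\,l(u)$. Also $e_i\ge c_0a-Cl(u')$ by \eqref{piece}. Applying the second bound to one piece and the first bound to the next proves the claim.

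If $j>1$, project onto $F(V_r^{j-1})\times F(V_r^j)$. Let $z$ be the increase, from $u$ to $u'$, in the length of the common prefix with $w$. In either direction of travel, the same count gives
\[e_i\ge c\bigl(l(u)+l(w^{-1}u)-2z\bigr).\]
One of the five pieces has $z\le l(w)/5$, and for that piece $e_i\ge c(l(u)+l(w))$. The claim follows, since $a\le Cl(w)$ and $l(h_*)\le p\,l(w)+l(u)$.

The path therefore has length at least
\[|h_0|+|h_k|-2|h_*|+cN(a+l(h_*)).\]
If $h_*$ has no toll letter, then $|h_*|=\Theta l(h_*)$. It is then shorter to descend to $\Gamma$, take the omitted passages, and ascend again.

Otherwise Lemma \ref{comp} and (S2) show that the path follows a cell. By (P1) the omitted passages belong to that cell, so they also carry $h_*$. Crossing them at level $h_*$ costs at most $CJ(a+l(h_*))$, and this again gives a shorter path.
\end{proof}

We next use graphical small cancellation; compare \cite{Gr}. Take a van Kampen diagram over $G$ with the fewest \emph{faces}, by which we mean $2$-cells labeled by reduced closed paths of $\Gamma$ that contain separators. Collapse each separator band to an edge, and each remaining region outside the faces to a vertex.

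Two faces cannot share three consecutive edges. If they did, the bands would have trivial history by Lemma \ref{comp}(2), and by (S2) we could merge the faces. The usual innermost argument shows that no face meets itself along an edge and that the collapsed regions are discs.

Every face has at least $N$ edges, so the collapsed diagram satisfies $C(6)$. Greendlinger's Lemma \cite[Theorem 9.4]{MW} gives the following alternative.
\begin{equation}\label{green}
\parbox{0.85\textwidth}{\emph{The collapsed diagram is a vertex, an edge or a single face, or else its boundary has two edge-disjoint subpaths, each a spur or all but at most six edges of a face.}}
\end{equation}
A spur corresponds to a pinch in $B$.

Suppose that the boundary is $\pi\ell^{-1}$, where $\pi$ is a geodesic and $\ell$ has no pinch of separators. Then we have:
\begin{equation}\label{nofaces}
\parbox{0.85\textwidth}{\emph{If no face has seven consecutive edges on $\ell$, then there are no faces, and $\pi=\ell$ in $B$.}}
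\end{equation}
Indeed, trim the spurs at the two common endpoints. If there were a face, \eqref{green} would provide one with all but at most $18$ edges lying consecutively on $\pi$, contrary to Lemma \ref{shell}.

\begin{propn}[Convexity]\label{convex}
Each component of $\Gamma$ embeds in the Cayley graph of $G$ as a convex subgraph, and $L$ embeds in $G$ as a convex subgroup.
\end{propn}

\begin{proof}
Let $\pi$ be a geodesic between the images of two vertices of a component of $\Gamma$. Choose a reduced path $\ell$ in $\Gamma$ between these vertices so that a diagram for $\pi\ell^{-1}$ has the fewest faces. A face with three consecutive edges on $\ell$ could be absorbed into $\ell$, by Lemma \ref{comp}(2) and (S2). So $\pi$ follows $\ell$ by \eqref{nofaces}.

We may take $\ell$ geodesic within each sheet. Then Lemma \ref{width} and \eqref{sum}, with $h^\circ=1$, give $|\pi|\ge|\ell|$, strictly if $\pi$ contains a lane. If $\pi$ has no lane, it lies in $\Gamma$ because $T$ is convex in $Y$. This proves the first assertion.

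Now let the geodesic $\pi$ represent the image of $g_0\in L$. It suffices to show that $|\pi|$ is at least the length of $g_0$ in $L$, with strict inequality unless $\pi$ is a word in the generators of $L$.

\bcase{Step 1: Petals.}
For accepted $w$, call the path $\lambda_r(H_w)^{-1}$ from the $r$th corner of $R(w)$ to that of $U(w)$ a \emph{spoke}. A \emph{petal} runs down a spoke, along a reduced path in $\Gamma$ to a corner of the same cell, and up the spoke there. Its \emph{value} is the element of $L$ represented by an arc of $R(w)$ between these corners. Consider paths $\ell$ made of petals and generators of $L$, with total value $g_0$.

The following moves change neither the value of $\ell$ nor its image in $B$. We can cancel, merge adjacent petals whose spokes coincide, and delete petals without separators. We can also move the first or last separator out of a petal if it is an edge of the cell. Apply these moves for as long as possible. By (P1), every remaining petal has more than $N/2$ separators.

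The resulting path has no pinch of separators. Distinct spokes starting in one coset of $F(V^p)$ separate by the end of phase $p$, by Lemma \ref{comp}(3). So if a separator in a petal were pinched with one outside it, its mirror would run along the spoke through phases $1$ and $2$. By Lemma \ref{comp}, only the mirrors of the cell do this.

\bcase{Step 2: Removing faces.}
Choose $\ell$ as above so that a diagram for $\pi\ell^{-1}$ has the fewest faces. Among seven consecutive separators of $\ell$, three consecutive ones lie in a single petal or in a single subpath between petals.

In the first case, a face along these three edges can be absorbed into the petal. In the second case the bands have history $H_w$ for an accepted $w$, by Lemma \ref{comp}(2). By (S2) the face then passes through a corner of the cell, and it can be absorbed as a new petal of trivial value. Thus \eqref{nofaces} applies, and $\pi$ follows $\ell$.

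\bcase{Step 3: Enlarging petals.}
We now use the moves in reverse. Put into a petal each separator whose offset begins with phases $p,\dots,q+1$ of a spoke. Then let each petal absorb any adjacent separator that $\pi$ crosses beyond the first toll letter of the petal's spoke. Such a separator belongs to the same $R(w)$, by Lemma \ref{comp}(3). Merge petals whenever possible.

For each petal, $\pi$ now enters the toll phase in the piece before its first separator, crosses the entire toll phase, and leaves it in the piece after its last separator. So $\pi$ contains lanes of total weight at least $2\omega(w)$ for each petal, and different petals use different lanes.

\bcase{Step 4: The estimate.}
In a passage outside the petals with $g_i\ne1$, the history $\bar h_i$ lies in phases greater than $q$. Here each $\rho$ writes a letter whose weight is its charge, and each $\lambda$ removes at most its charge. On these mirrors replace $\Phi(h)$ by $\Phi'(h)=-\Phi(h')$, where $h'$ is the longest prefix of $h$ in phases greater than $q$. Then
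\[|g_i[\bar h_i]|\ge|g_i|+\Phi_1'(\bar h_i)+\Phi_2'(\bar h_i).\]
This also holds when $g_i=1$, since then either both terms vanish or both lanes write. Inside the petals we use $\Phi$ and Lemma \ref{width}.

It remains to treat a piece in which $\ell$ contains one or two spokes. Let $w$ be the longer of the associated words. The piece passes the first toll letter of each spoke, so both of its offsets have at most $s_i+Cl(w)$ letters. Its terms $\Phi$ and $\Phi'$ are thus bounded by $C(s_i+l(w))$. Killing the $\theta$-letters shows that $e_i$ is at least the weight of the corresponding part of $\ell$, without its spokes, minus $C(s_i+l(w))$.

Add these estimates. The terms $\Phi$ and $\Phi'$ cancel, and the errors $Cs_i$ use at most one percent of the weight of the lanes. By \eqref{ptwo}, $|\pi|$ is at least the length of $\ell$ outside the petals plus, for each petal,
\begin{multline*}
\min(m',m'')\mu_0(w)-0.001m\mu(w)+1.98\,\omega(w)-Cl(w)\\
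\ge\bigl(\min(m',m'')+0.008m\bigr)\mu(w).
\end{multline*}
This exceeds the length of the shorter arc of $R(w)$ representing the value of the petal. The required inequality follows, and it is strict if $\pi$ has a lane. If $\pi$ has no lane, then it is a word in the generators of $L$, because $F(V^p)$ is convex in $Y$.
\end{proof}

\section{The group $G*_LG^\circ$ is good}

\begin{propn}[Isometric cycles]\label{cycles}
An isometric cycle $\gamma$ in $G$, of sufficiently large length $n$, satisfies one of the following.
\begin{itemize}
\item[(a)] It has detours.
\item[(b)] It is an isometric cycle in a copy of $\Gamma$, and contains a separator.
\item[(c)] For some accepted $w$, we have $n\ge0.99m\mu(w)$, and $\gamma$ lies within $\omega(w)+0.001m\mu(w)$ of a cell $U(w)$.
\end{itemize}
\end{propn}

\begin{proof}
By \eqref{arcs}, \eqref{green} and Lemma \ref{shell}, a minimal collapsed diagram for $\gamma$ is a vertex, an edge or a single face. If it is a face, then $\gamma$ follows a reduced closed path of $\Gamma$. Applying Lemma \ref{shell} to complementary arcs shows that each piece of $\gamma$ is a geodesic and that each peak has more than $J$ separators. The cases are as follows.

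\begin{center}
\begin{tabular}{|c|l|l|}\hline
Case&Description&Outcome\\ \hline
1&no face&(a)\\
2&constant trivial level&(b)\\
3&constant nontrivial level, not steady&(a)\\
4&a peak whose level is not steady&impossible\\
5&steady peaks only, or a constant steady level&(c)\\ \hline
\end{tabular}
\end{center}

\bcase{Case 1.}
If the diagram is a vertex, then $\gamma$ is an isometric cycle in the good group $A$.

If it is an edge, then $\gamma=k\beta k^{-1}\beta'$ has two pinches. Both are longer than $n/2$, so $\beta$ and $\beta'$ are geodesics joining the same two edges of a mirror. They must consist of lanes, with the same $\theta$-letters. Their midpoints are then within $Cn/\Theta+O(1)$ of each other, which is impossible for large $n$.

\bcase{Case 2.}
The pieces of $\gamma$ are words in $T$, so (b) holds by Proposition \ref{convex}.

\bcase{Case 3.}
Let the level be $h$, and let its last letter have weight $t$. Lowering the whole cycle to level $h^-$ saves more than $2t+C$. If $t=\Theta$, this holds because the saving is at least $cN$, by Lemma \ref{width} and (S3). If the last letter is a toll letter $\theta_{q+1}(x)^{\pm1}$, then $\gamma$ runs through all positions of a pattern and both lanes write at each of them. The saving is then at least $2m\mu(x)$, while $t\le0.305m\mu(x)$.

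Lower all of $\gamma$ except the piece containing $o$ and its separators. The result is a loop through $o$ of length less than $n$. Its lowered part therefore stays at distance less than $n/2$ from $o$.

By (S3) and Lemma \ref{width}, each piece of $\gamma$ has length at most $Cn/N$. So we may choose crossings on both sides of the antipode, at distance between $n/20$ and $n/10$ from it. Joining them through the lowered part gives a detour.

\bcase{Descending from a peak.}
For the remaining cases, consider a peak at level $h$. Put $h^\circ=h^-$ if $h$ is not steady, and $h^\circ=\theta_1(w)\theta_2(w)$ if it is. We claim that $\gamma$ never descends to level $h^\circ$.

Let $f=l(h)-l(h^\circ)$. By Lemma \ref{width}, and since $q\ge3$, each passage of the peak that is not a turn has $E(h)-E(h^\circ)\ge cf$. Suppose that the claim fails. Start at a separator in the middle of the peak, and follow $\gamma$ in each direction until the level first equals $h^\circ$. This gives two arcs with disjoint interiors. Along them $E_i(\bar h_i)\ge E_i(h^\circ)$, and by (S2) each contains at least $J/5$ passages of the peak that are not turns.

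Compare one of these arcs with the path that first descends its initial mirror to $h^\circ$ and then stays at that level. If the arc has $s$ lanes, then \eqref{sum} shows that it is longer than this path by at least
\[cJf+\Theta(s-f)-C(s+f)>0.\]
Here the last, incomplete piece is compared by killing the $\theta$-letters, at a cost of at most $Cs$. Thus neither arc is a geodesic, contrary to \eqref{arcs}. This proves the claim.

\bcase{Case 4.}
The peak itself descends to $h^-$, contradicting the claim.

\bcase{Case 5.}
By the claim, all levels extend $h^\circ=\theta_1(w)\theta_2(w)$ for a single accepted $w$. So $\gamma$ follows the cell $U(w)$, and \eqref{sum} gives $n\ge m\nu_2(w)\ge0.99m\mu(w)$.

Every level is a prefix of a steady level, and hence of $H_w$. The pieces are geodesics, so each point of $\gamma$ is within $Cl(w)$ of a mirror at its own level. Since $|H_w|\le\omega(w)+p\Theta l(w)$ and $m\ge N$, we obtain (c).
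\end{proof}

\begin{proof}[Proof of Theorem \ref{coning}]
By Proposition \ref{convex}, $L$ is convex in both $G$ and $G^\circ$, so we may form $\widehat G=G*_LG^\circ$. A path in one factor that leaves a coset of $L$ and returns to it is not a geodesic. Hence both factors are convex in $\widehat G$, and so are the components of $\Gamma$.

A closed path that does not lie in a coset of a factor has two such subpaths with disjoint interiors, coming from leaves of its image in the Bass--Serre tree. By \eqref{arcs}, every isometric cycle of $\widehat G$ therefore lies in a coset of $G$ or of $G^\circ$. Detours in a factor remain detours in $\widehat G$. By Lemma \ref{center}, it suffices to find centers for the cycles of types (b) and (c).

In $G^\circ$ the cells have bounded length, and $\omega(w)=0.305m\mu(w)$. So there are no long cycles of type (b), and those of type (c) lie in balls of radius $0.31n+O(1)$.

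In $G$, a cell is joined by spokes to $R(w)$, and $R(w)$ is joined by spokes of $G^\circ$ to a cell of bounded length. Choose $w$ to satisfy \eqref{short}. Then the cell lies in a ball of $\widehat G$ of radius
\[\omega(w)+0.308m\mu(w)+O(1)\le0.315\,m\,l(d)+O(1).\]
By (P3), a cycle of type (b) lies in a ball of radius $0.322n+O(1)$. A cycle of type (c), for an arbitrary accepted $w$, lies in a ball of radius
\[m\bigl(0.306\mu(w)-0.3\,l(d)\bigr)+0.315\,m\,l(d)+O(1)\le0.325n+O(1).\]
For large $n$, all of these radii are less than $n/3$.
\end{proof}

\section{Linear space languages are definable}

We now record a computation along the subgroup $\langle a\rangle$ of $BS(1,2)$. Exponentially many steps then give a cycle of linear length. Bisecting the computation, as in Savitch's theorem, gives a shortcut across this cycle. So only the cycles for single steps need cones.

\begin{thm}\label{definable}
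Every set of nonempty words that is decidable in deterministic linear space is definable.
\end{thm}

\begin{proof}
Take a deterministic linear bounded automaton for the set, with initial state $q_0$ and a halting accepting state $q_1$. Write its moves as length-preserving rules $x_j\to y_j$, indexed by $j\in\Z/k$, on words with exactly one state letter. We may assume that each rule changes the state. Let $\iota_j$ be the involution that exchanges $x_j$ and $y_j$ when one of them occurs, and fixes all other words.

A component of the graph of moves that contains an accepting word is a finite tree, directed toward that word. On such a component, the product of the $\iota_j$ is the product of the transpositions along all edges of a tree. It is therefore a single cycle. This is a form of the reversible simulation of \cite{LMT}.

A \emph{configuration} is a positive word $\xi=z\#_ju$, where $z$ is a tape word with one state letter and $u$ is a binary counter. Unless $u$ consists of ones, the \emph{successor} of $\xi$ is $\iota_j(z)\#_{j+1}(u+1)$. The successor map is injective and preserves length. Its orbits are chains with at most $2^{l(\xi)}$ terms.

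The successor relation is a finite union of relations defined by word equations in positive unknowns. Indeed, the effect of $\iota_j$ depends on a bounded neighborhood of the state letter, and the counter changes from $v01^e$ to $v10^e$. Positivity is expressed by Lemma \ref{positive}.

Let $T$ be the free product of $BS(1,2)$ with the free group on the letters of configurations, all generators having weight $1$. For $i\in\Z/2$, define the \emph{rung}
\[E_i(\xi)=\kappa_{i,0}\,\xi\,\kappa_{i,1}\,\xi\cdots\xi\,\kappa_{i,2N},\]
where the $\kappa$'s are separators of weight $1/1000$. For each maximal chain $\xi_0,\xi_1,\dots$ and each $i$, take two sheets and join their vertices $a^e$ by a path labeled $E_{i+e}(\xi_e)$. Complete each copy of $\xi_e$ in a rung to a sheet. Let $\Gamma$ be the disjoint union of these ladders.

Conditions (S1) and (S2) hold because each pair $(i,\xi)$ occurs just once. Condition (S3) holds because $|a^e|=O(l(\xi))$ throughout a ladder.

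As cells take the cycles $aE_{i+1}(\xi')a^{-1}E_i(\xi)^{-1}$, where $\xi'$ is the successor of $\xi$. All shares are $1$. The word $d$ spells $\xi$ and $\xi'^{-1}$ on two tracks, and $\$$ supplies the letters $a^{\pm1}$. These words $d$ form a definable set, and (P1) holds. All rungs of a ladder have the same length, which gives (P2).

For (P3), we show that an isometric cycle with a separator is a cell. An arc consisting of a rung, a path in one of the two main sheets, and another rung is longer than the copy of that path in the opposite sheet. By \eqref{arcs}, the cycle therefore has just two rungs, joined by geodesics $\beta$ and $\beta'$. After translating, both run from $1$ to $a^e$ with $e\ge1$. Suppose that $e\ge2$.

In a geodesic for a power of $a$, every $t$ precedes every $t^{-1}$; see \cite[Lemmas 2.2, 3.2 and 3.3]{EH}. Write $\beta=\beta_+a^s\beta_-$, where $a^s$ is the maximal subword at the greatest height $h$. Write $\beta'=\beta'_+a^{s'}\beta'_-$ in the same way, with height $h'\le h$.

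At each height below the top, the total exponent of $a$ has absolute value at most $1$, since otherwise carrying would shorten the word. Also $s\ge2$. Hence
\[2^h<e<(s'+1)2^{h'},\]
and so $s'\ge2^{h-h'}$.

By the symmetry between the two rungs, assume that $|\beta_+|+|\beta'_+|\le|\beta_-|+|\beta'_-|$. The points
\[\beta_+a=a^{2^h}\beta_+\qquad\text{and}\qquad\beta'_+a^{2^{h-h'}}=a^{2^h}\beta'_+\]
lie on $\beta$ and $\beta'$. The path between them through the rung at $a^{2^h}$ has length $|\beta_+|+|\beta'_+|$ plus the length of a rung. This is shorter than both arcs of the cycle, a contradiction. So $e=1$, and (P3) follows.

Fix a large $N$, and let $\widehat G$ be the good group given by Theorem \ref{coning}. For a positive input word $d$, consider the equation
\[x\,E_i(\xi')=E_0(\xi)\,x'\]
in $\widehat G$, where $i\in\Z/2$ and $x,x'\in\langle a,t\rangle$. Require that $\xi=\triangleright q_0d\triangleleft\#_00^e$ for some $e\ge0$, and that $\xi'$ be a positive word of the same length containing $q_1$. These requirements are equations, by Lemma \ref{positive}.

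If the automaton accepts $d$, a counter of length $O(l(d))$ lets the chain from $\xi$ reach the accepting word. This gives a solution of linear length.

Conversely, take any solution. The path $E_i(\xi')$ joins the two main sheets of the ladder containing $E_0(\xi)$, and its length equals the distance between them. By convexity it is a rung of that ladder. The initial word therefore lies in the component of an accepting word, so the automaton accepts $d$.
\end{proof}

\section{Groups with linear space word problem embed in \mpac\ groups}

\begin{thm}\label{main}
Every finitely generated group $H$ whose word problem is solvable in deterministic linear space is an undistorted subgroup of a finitely presented group that is \mpac\ with respect to some finite generating set.
\end{thm}

\begin{proof}
Let $S$ be an alphabet representing a finite, inverse closed generating set of $H$. Put $\delta=10^{-6}$. Let $T$ be free on $S$, with weights $1$, and on letters $t_i,t_i'$ for $0\le i\le4$. These extra letters and the separators have weight $\delta^2$. For a nonempty positive word $u$ over $S$, a \emph{segment} of type $i$ with name $u$ is a path labeled
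\[t_i\,\kappa_{i,0}\,u\,\kappa_{i,1}\,u\cdots u\,\kappa_{i,n_i}\,t_i',\]
where $n_0=2N/\delta$ and $n_i=2N$ for $i>0$.

For each $h\in H$ and each $u$, join $h$ to $hu$ by a \emph{link} made of five segments with name $u$. It consists of a bigon with sides of types $1$ and $2$, then a segment of type $0$, and then a bigon with sides of types $3$ and $4$. The bigons will let us choose cells without turns. Attach a sheet at each vertex and fold, and call the result $\Gamma$. Segments of the same type at a vertex $h$ then share their nearest separator and the sheet beyond it, and nothing further.

Condition (S1) is clear. Condition (S2) holds because $H$ acts transitively on the segments of each type and name. Condition (S3) holds with $c_0=1/2$, using a segment with the longest name on the closed path.

Let $\Lambda=n_0+4N$. A path through a link reads its name $\Lambda$ times, and folding saves at most two of these copies. Hence, for $h,h'\in H$,
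\begin{equation}\label{metric}
(\Lambda-2)\,d_H(h,h')\le d_\Gamma(h,h')\le(1+2\delta^2)\Lambda\,d_H(h,h').
\end{equation}

A \emph{polygon} is a closed sequence of distinct links, each traversed in either direction, with distinct vertices in $H$. Measure length along a polygon by the number of letters in the names, and call the total its \emph{size} $n'$. The polygon is \emph{taut} if the distance in $H$ between any two of its vertices is at least their distance along the polygon minus $\delta n'$.

\bcase{Isometric cycles.}
Let $\gamma$ be an isometric cycle of $\Gamma$. Whenever it passes between two segments at a vertex $h$, it comes within one copy of the shorter name of $h$, up to two letters of weight $\delta^2$. Doing so twice at the same vertex would give a shortcut. So $\gamma$ is a bigon or runs around a polygon. For large $N$, this polygon is taut by \eqref{metric}.

Call a link of the polygon short if its name has fewer than $\delta n'$ letters. Cut each maximal run of short links into blocks of size less than $2\delta n'$, all but the last having size at least $\delta n'$. Replace each block by a single link, whose name is the concatenation of the old names, inverted where necessary.

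The new polygon is taut, has the same size, and has at most $K=4/\delta$ links. Whichever sides of its bigons we use, $\gamma$ lies within $5\delta|\gamma|$ of it.

\bcase{Patterns.}
Use one pattern for each kind of bigon, with all shares $1$. In addition, use one pattern for each choice of a number $k\le K$ of links, their directions, and positive integers $m^{(1)},\dots,m^{(k)}\le3K/\delta$.

The cells of such a pattern enter each link by a segment of odd type and leave it by one of even type, so they have no turns. Passages reading the $i$th name have share $m^{(i)}$. The remaining passages have share $1$ and are supplied by $\$$. A letter of $\Delta$ is a $k$-tuple of words, the $i$th having at most $m^{(i)}$ letters. A word $d$ thus spells the $k$ names on separate tracks, each inverted if its direction requires this.

Let $D$ consist of the words $d$ that spell a taut polygon with
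\[l(d)\sum m^{(i)}\le(1+\delta)n'.\]
Distances in $H$ up to $n'$ can be computed in linear space, by running through all words of length at most $n'$. So $D$ is definable by Theorem \ref{definable}. It does not depend on $N$.

Condition (P1) holds because the vertices and links of a polygon are distinct. For (P2), shares multiplied by $l(d)$ measure length along a cell, with error at most $10\delta\Lambda n'$. A path between two corners either stays in one link or leaves through the ends of their links. By tautness and \eqref{metric}, it saves at most $10\delta\Lambda n'$ compared with the shorter arc of the cell. This gives (P2). Both conditions are immediate for the bigons.

For (P3), a large taut polygon with at most $K$ links and names $u_i$ can be spelled with $l(d)=\lfloor\delta n'/K\rfloor$ and $m^{(i)}=\lceil l(u_i)/l(d)\rceil$. Then $d\in D$ and $m\,l(d)\le1.005|\gamma|$.

\bcase{The embedding.}
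For large $N$, Theorem \ref{coning} gives a good group $\widehat G$ whose Cayley graph contains $\Gamma$ as a convex subgraph. Send $h\in H$ to the label of any path in $\Gamma$ from $1$ to $h$. This is a homomorphism, because $H$ acts on $\Gamma$ preserving labels. By \eqref{metric} it is injective, with undistorted image. Lemma \ref{good} now gives an \mpac\ group $\widehat G*F$, which is finitely presented by \cite{Ka}.
\end{proof}

The \emph{filling length} of a trivial word is the least $f$ such that the word can be reduced to the empty word, by the relations, through words of length at most $f$. This is a connectivity problem in an undirected graph with $2^{O(f)}$ vertices. By Reingold's theorem \cite{Re}, linear filling length therefore gives a word problem in deterministic linear space, and quadratic filling length gives one in quadratic space. Riley \cite{Ri} proved that \mac\ groups have at most quadratic filling length. So the finitely generated subgroups of \mac\ groups have word problem in quadratic space, as stated in the introduction.

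\begin{cor}
Every finitely generated linear group, Grigorchuk's first group, and every group with at most quadratic Dehn function is an undistorted subgroup of an \mpac\ group. In particular this holds for $BS(1,q)$, for Stallings' group and for Thompson's group $F$. An \mpac\ group can contain a finitely generated infinite torsion group of intermediate growth.
\end{cor}

\begin{proof}
Linear groups \cite{LZ,Si} and Grigorchuk's group \cite{GZ} have word problem in logarithmic space. Groups with quadratic Dehn function have linear filling length \cite[Section 5.3]{Ri2}. These include Stallings' group \cite{DERY} and $F$ \cite{Gu}.
\end{proof}

\begin{cor}
There is an \mpac\ group with PSPACE-complete word problem.
\end{cor}

\begin{proof}
Let $X\subset\{x_0,x_1\}^*$ encode the true quantified Boolean formulas. This set is PSPACE-complete and decidable in linear space. Let
\[H=\langle a,b,x_0,x_1\mid[a,xbx^{-1}]=1\text{ for all }x\in X\rangle.\]
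The kernel of the retraction onto $F(x_0,x_1)$ is a right-angled Artin group on the conjugates of $a$ and $b$. For a positive word $x$, it follows that $[a,xbx^{-1}]=1$ exactly when $x\in X$.

A word in a right-angled Artin group is trivial exactly when it can be emptied by deleting inverse pairs separated only by letters that commute with them. We can carry this out in linear space by marking the deleted letters. Theorem \ref{main} embeds $H$ in an \mpac\ group. The word problem of that group is PSPACE-hard and is solvable in quadratic space.
\end{proof}

\end{document}
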